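# High-breakdown estimation: uniform asymptotics up to one half, and a 1/p barrier for polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, unless NP = RP, no equivariant polynomial-time estimator of regression, location or scatter in dimension $p$ withstands a fraction $p^{\eta-1}$ of outliers, for any $\eta>0$. This holds for clean data in general position and arbitrarily large polynomial sample sizes, and the exponent is sharp. We also show that computation is the only obstacle to the classical programme of robust estimation. One explicit equivariant estimator has breakdown point $1/2$, efficiency arbitrarily close to one, and a normal approximation that is uniform over every contamination neighbourhood of size less than $1/2$.

## 1. Results and previous work

Salibian-Barrera and Zamar [SZ] close their paper with a list of what a robust estimator should offer: equivariance, a high breakdown point, high efficiency, a reliable algorithm, and asymptotics that hold uniformly over a large neighbourhood of known size. They single out regression as the next problem. We determine how much of this list is attainable in regression and in multivariate location and scatter.

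### 1.1 What cannot be attained

A sample $Z$ consists of $n$ rational points, and $|Z|$ is its bit length. An *$\varepsilon$-corruption* of $Z$ replaces at most $\varepsilon n$ points arbitrarily. An estimator $T$ is *polynomial-time* if a randomized algorithm computes $T(Z)$ to accuracy $2^{-b}$, with probability at least $2/3$, in time polynomial in $|Z|+b$.

**Regression.** The points are $(x_i,y_i)\in\mathbb Q^p\times\mathbb Q$. General position means that any $p$ of the $x_i$ are linearly independent. Equivariance means $T(X,cy+Xb)=cT(X,y)+b$ for $c>0$. We say that $T$ *withstands* $\varepsilon$ if, for each $Z$ in general position, it is bounded over the $\varepsilon$-corruptions of $Z$. This is the usual finite-sample breakdown condition [RL].

**Location and scatter.** The points lie in $\mathbb Q^p$. General position means that no $p+1$ of them lie on an affine hyperplane, and equivariance is affine equivariance. We say that $T$ *withstands* $\varepsilon$ if $\|T(Z')\|\le 2^{|Z|^C}$ for every $\varepsilon$-corruption $Z'$ of a sample $Z$ in general position, where $C$ is a constant depending only on $T$. For scatter, the same bound is required of $T(Z')^{-1}$. This is the usual condition with a generous explicit bound.

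**Theorem 1.** *In each of the three problems:*

*(a) Assume NP ≠ RP. Let $0<\eta<1$ and let $n(p)\ge 3p$ be an integer polynomial, with $n(p)\ge p^2$ for location. No equivariant polynomial-time estimator withstands $p^{\eta-1}$ at sample size $n(p)$ for all large $p$.*

*(b) Some equivariant polynomial-time estimator withstands $1/(4p)$ whenever $n\ge3p$.*

Part (b) is the standard elemental-subset method [RL] and is included to show sharpness. Part (a) is new.

Maronna [Ma] showed that monotone affine equivariant M-estimators have breakdown point at most of order $1/p$. The estimators invented to do better, including LMS, LTS, MCD, MVE and Stahel–Donoho, were shown individually to be hard to compute [Be]. Whether some other equivariant estimator could be both fast and highly robust remained open; see [ZJS, Appendix B]. Theorem 1 says that Maronna's exponent governs every polynomial-time method.

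Hardt and Moitra [HM] proved hardness of subspace recovery under the small set expansion hypothesis. Their hard instances are far from general position, so they do not constrain breakdown points as defined above. The efficient estimators of [DK] assume more about the clean data than general position, and Theorem 1 does not apply to those guarantees.

### 1.2 What can be attained

Put $z=(x,y)$ in regression, and $z=(1,w)$ for the location and scatter of $w\in\mathbb R^p$. Write $Pf=\int f\,dP$. Let $\rho(t)=1-e^{-t^2}$, $\chi(s)=(\frac12-s)_+^3$ and $g_P(a)=P\rho(a\cdot z)$ for $a\in\mathbb R^{p+1}$. For a tuning constant $\kappa>0$, define

$$\Omega(P)=\frac{\int aa^\top\chi(g_P(a))\,da}{\int\chi(g_P(a))\,da},\qquad W(P)=P\left[\frac{zz^\top}{(1+z^\top\Omega(P)z/\kappa)^2}\right].$$

Let $\theta(P)=\Phi(W(P))$. In regression, $\Phi(W)=W_{xx}^{-1}W_{xy}$. For location and scatter, $\Phi(W)$ is the mean and covariance determined by the moment matrix $W/W_{11}$. The estimator is $\theta(P_n)$, where $P_n$ is the empirical law. It follows the Stahel–Donoho idea of weighting by outlyingness, but averages over directions and involves no optimization.

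The central model $P_0$ is one of the following:

- $y=x\cdot\beta+\sigma u$, where $u$ is independent of $x$ and has a symmetric density, and $P_0(a\cdot x=0)=0$ for $a\ne0$;
- $w$ has a density that is symmetric about $\mu$.

For $\varepsilon<1/2$, let $\mathcal N_\varepsilon=\{P:\sup_A|P(A)-P_0(A)|\le\varepsilon\}$. This set contains $(1-\varepsilon)P_0+\varepsilon H$ for every law $H$.

**Theorem 2.** *Fix $p$, $P_0$, $\kappa$ and any $\varepsilon<1/2$.*

*(a) The functional $\theta$ is equivariant and returns $\beta$ or $\mu$ at $P_0$. It is bounded on $\mathcal N_\varepsilon$, as is the inverse of its scatter part.*

*(b) Let $V(P)$ be the covariance matrix of its influence function, and let $G$ be standard normal. Then*

$$\sup_{P\in\mathcal N_\varepsilon}\ \sup_{A\text{ convex}}\Big|\Pr\nolimits_P\big\{\sqrt n\,V(P_n)^{-1/2}(\theta(P_n)-\theta(P))\in A\big\}-\Pr\{G\in A\}\Big|=O\Big(\frac{\log n}{\sqrt n}\Big).$$

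*(c) If $P_0$ has finite fourth moments, then as $\kappa\to\infty$, $V(P_0)$ tends to the asymptotic covariance of least squares, or of the sample mean and covariance.*

For univariate normal location, [SZ] obtain uniformity for $\varepsilon=0.11$ at breakdown point $1/2$, and for $\varepsilon=0.25$ at breakdown point $1/4$. The regression extension [OS] trades the size of the neighbourhood against both the breakdown point and the leverage of the contamination. Theorem 2 has neither trade-off. Davies constructed a locally Lipschitz high-breakdown dispersion functional [D1] and locally uniformly linearizable univariate functionals [D2]. The smooth multivariate functionals of [DSW] are M-functionals, whose breakdown point tends to zero with the dimension.

### 1.3 The main ingredient of Theorem 1

**Theorem 3.** *For every $\zeta>0$, a deterministic polynomial-time algorithm maps a Boolean circuit to a rational subspace $\mathcal V\subset\mathbb R^M$ and an integer $1\le\tau\le M^\zeta$, with the following property. If the circuit has exactly one satisfying assignment, then:*

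- *$\mathcal V$ contains a $0/1$ vector $v^*$ with $\tau$ ones, from which the assignment can be computed in polynomial time;*
- *every vector in $\mathcal V\setminus\mathbb Rv^*$ has at least $M^{1-\zeta}$ nonzero entries.*

Hair and Sahai [HS] recently proved that the sparsest vector in a subspace is NP-hard to approximate within $M^{1-\zeta}$. Their theorem makes no uniqueness assertion, and uniqueness is what general position requires. With uniqueness, Kudria and Luo [KL] obtained every constant gap over fixed finite fields. Theorem 3 has both uniqueness and the optimal exponent, and its proof works over any field.

From [HS] we borrow tables of restricted polynomials, evaluation nodes built from $(T-a)^r$, and the use of an argument of Kalev and Ta-Shma [KT]. Signed tables go back to [DKRS]. Uniqueness comes from an exact gluing lemma (Lemma 5), which describes all sparse solutions. We do not use the theorems of [HS] or [KL].

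Section 2 proves Theorem 3, Sections 3 and 4 deduce Theorem 1, and Section 5 proves Theorem 2. Auxiliary notation is local to each section.

## 2. Proof of Theorem 3

### 2.1 Setup

Write the circuit as a constraint problem with $m$ variables taking values in $\{0,\dots,7\}$. There is one variable per gate, recording the bits on its wires. Each pair $(i,j)$ has a set $\Pi_{ij}$ of allowed pairs of values, and $\Pi_{ii}$ lies in the diagonal. We assume that $m$ is large and that there is exactly one solution.

Fix a large integer $J$. With an absolute constant $C_0$ chosen in Lemma 6, put

$$\ell=\lceil\log_2m\rceil,\qquad N=\ell^{C_0},\qquad h=N^J,\qquad K_0=m^{J^2-1}.$$

Let $Q$ be a prime in $[hN^5,2hN^5]$, and let $r$ be the least integer with $h^r\ge m^{J^2}$. Then

$$r\asymp \ell/\log\ell,\qquad h^r>K_0hrN,\qquad Q^r\le m^{J^2+5J+o(1)}.\tag{1}$$

The *nodes* are $\alpha_a=a(T-a)^r\in\mathbb F_Q[T]$, for $a\in\mathbb F_Q$. Note that $\alpha_0=0$ and that the difference of two distinct nodes has degree exactly $r$.

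Give $T$ weight $1$ and each of the variables $Y_1,\dots,Y_d$ weight $r$. A *form* is a tuple of polynomials in $\mathbb F_Q[T,Y_1,\dots,Y_d]$ of weighted degree less than $N$. To *restrict* a form is to substitute a node for some $Y_i$. This does not raise the weighted degree. A *face* of dimension $j$ assigns nodes to all but $j$ of the $Y_i$. Faces of dimension $0$ and $1$ are *points* and *lines*.

A *measure* is a finitely supported real function, with signs allowed. Its *atoms* are the elements of its support, and its *size* is their number. Measures are pushed forward along maps by adding weights, so atoms can cancel.

### 2.2 Isolation and gluing

**Lemma 4** (after [KT, HS]). *Let $S$ be a nonempty set of at most $K_0$ forms, and let $Y$ be one of the variables. Some $f\in S$ has the following property: for all but a fraction $N^{-2}$ of the $a\in\mathbb F_Q$, no other member of $S$ has the same restriction to $Y=\alpha_a$.*

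*Proof.* First let $S$ consist of polynomials in $T$ of degree less than $N$ over an extension field $E$ of $\mathbb F_Q$. We find an $f\in S$ that differs modulo $(T-a)^r$ from every other member, for all but $hrN$ values of $a$.

There is a nonzero $P\in E[X_0,\dots,X_{r-1}]$, of degree less than $h$ in each variable, such that
$$P[f]:=P(f,f',\dots,f^{(r-1)})=0\quad\text{for all }f\in S.$$
Indeed, this is a system of at most $K_0hrN$ linear equations in $h^r$ unknowns. Choose $P$ of least total degree, and let $X_j$ be the last variable occurring in it. Since $h<Q$, the derivative $P_j=\partial P/\partial X_j$ is nonzero. By minimality, $P_j[f]\ne0$ for some $f\in S$. This polynomial in $T$ has at most $hrN$ roots.

Let $a$ be a non-root. Suppose that $g\in S\setminus\{f\}$ and that $g-f$ vanishes at $a$ to exact order $k\ge r$. Since $k<Q$, the derivative $(g-f)^{(i)}$ has exact order $k-i\ge1$ for $i<r$. Taylor's formula gives
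$$P[g]-P[f]\equiv P_j[f]\,(g-f)^{(j)}\not\equiv0\pmod{(T-a)^{k-j+1}},$$
a contradiction.

In general, write each form as $\sum_{i<N}f_i(T)Y^i$. The coefficients of the $f_i$ lie in a finite-dimensional $\mathbb F_Q$-space, which we identify linearly with a field $E$. Choose $f_0$ by the first part from the constant coefficients occurring in $S$. Then choose $f_1$ in the same way from the members with that $f_0$, and continue. This selects some $f\in S$.

Exclude $a=0$ and the exceptional values from each step. These number at most $hrN^2+1\le Q/N^2$. If $g\in S$ first differs from $f$ in coefficient $i$, then $(g-f)(\alpha_a)/\alpha_a^i\equiv g_i-f_i\not\equiv0$ modulo $(T-a)^r$. ∎

We use three consequences.

**(A)** The image of $S$ under a random restriction of $Y$ has expected size at least $(1-N^{-2})|S|$. To see this, remove $f$ and use induction.

**(B)** Suppose forms are classified as good or bad, in a way that may depend on the face. Suppose that under restriction of $Y$ good forms stay good, and each bad form stays bad for at least half the nodes. If a measure of size at most $K_0$ has a bad atom, then so does one of its restrictions. To see this, apply Lemma 4 to the set of bad atoms. We may iterate over several variables.

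**(C)** Two measures of total size at most $K_0$ are equal if they have the same restrictions at all nodes of $Y$, or at all points. To see this, apply (B) to their difference, calling every form bad.

**Lemma 5 (exact gluing).** *Suppose that each face of dimension at most $3$ carries a measure on forms in its free variables, and that these measures are consistent under restriction. If all have size at most $k$, and $7^dk\le K_0$, then they are the restrictions of one measure of size at most $6^dk$ on forms in $Y_1,\dots,Y_d$.*

*Proof.* We extend the family by one dimension at a time, multiplying the bound on sizes by $6$. Write $k$ for the current bound, so that $7k\le K_0$.

Take a face of the next dimension, and call three of its free variables $Y_1,Y_2,Y_3$. Let $\nu_{i,a}$ be the measure on the subface $Y_i=\alpha_a$. It suffices to find a measure of size at most $6k$ that restricts to $\nu_{i,a}$ for all $i\le3$ and all $a$. Its restrictions in the other free variables are then correct by (C), applied to $Y_1$.

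Let $\sigma=\sum_{i\le3}\mathbb E_a\operatorname{size}(\nu_{i,a})\le3k$. We show that if $\sigma>0$, then subtracting the restrictions of a single weighted form lowers $\sigma$ by at least $1/2$. Subtraction preserves consistency. So after at most $6k$ steps all the $\nu_{i,a}$ vanish, and no size exceeds $7k$ along the way. This will prove the lemma.

*Finding a good atom.* For a random triple $(a,b,c)$, evaluate the atoms of $\nu_{1,a},\nu_{2,b},\nu_{3,c}$ at $(Y_1,Y_2,Y_3)=(\alpha_a,\alpha_b,\alpha_c)$. Call an atom *crowded* if another atom of the same measure has the same value. In each measure, the number of crowded atoms is at most twice the number of atoms minus twice the number of values. Applying (A) twice, the expected total number of crowded atoms is at most $4N^{-2}\sigma$.

Call an atom *regular* if each of the three measures has exactly one atom with its value. The value of an uncrowded atom has nonzero weight, so by consistency it occurs in all three measures. Hence an uncrowded irregular atom shares its value with a crowded atom. Each crowded atom accounts for at most two of these. The expected number of irregular atoms is therefore at most $\delta\sigma$, where $\delta=12N^{-2}$.

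By averaging, and renaming the variables if necessary, some atom $g$ of some $\nu_{1,a}$ is regular for all but a fraction $\delta$ of the pairs $(b,c)$. Call these pairs *regular*, and let $\omega$ be the weight of $g$.

For a regular pair, let $g_b$ and $g'_c$ be the atoms of $\nu_{2,b}$ and $\nu_{3,c}$ with the same value as $g$. The restriction of $g$ to $Y_2=\alpha_b$ has weight $\omega$. By consistency it is a restriction of some atom of $\nu_{2,b}$, and by regularity that atom can only be $g_b$. Thus $g_b$ has weight $\omega$ and does not depend on $c$. Likewise $g'_c$ has weight $\omega$ and does not depend on $b$. The same argument gives
$$g_b|_{Y_3=\alpha_c}=g'_c|_{Y_2=\alpha_b}\quad\text{for every regular pair}.\tag{2}$$

*Interpolating.* At least half the values of $c$ are regular with all but a fraction $2\delta$ of the $b$. Choose $N$ of them. Let $f$ be the Lagrange interpolant in $Y_3$, over $\mathbb F_Q(T)$, of the corresponding $g'_c$. By (2),
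$$f|_{Y_2=\alpha_b}=g_b\quad\text{for all but a fraction }2N\delta\text{ of the }b.\tag{3}$$
All but a fraction $2\delta$ of the $c$ are regular with at least half the $b$. For such $c$, (2) and (3) show that $f|_{Y_3=\alpha_c}$ and $g'_c$ agree at $N$ nodes of $Y_2$, so they are equal.

*The interpolant is a form.* Each Lagrange factor $(Y_3-\alpha_c)/(\alpha_{c'}-\alpha_c)$ has weighted degree $0$. So $f$ has weighted degree less than $N$.

Let $D(T)$ be irreducible. The map $a\mapsto\alpha_a\bmod D$ is a polynomial of degree $r+1$ in $a$, so it is at most $(r+1)$-to-one. Hence $N$ of the nodes in (3) are distinct modulo $D$. Interpolating at these nodes shows that $D$ divides no denominator of $f$. So the coefficients of $f$ are polynomials in $T$.

Finally, subtracting the restrictions of $f$ with weight $\omega$ changes $\sigma$ by at most
$$1+(-1+4N\delta)+(-1+4\delta)\le-\tfrac12.\qquad∎$$

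### 2.3 Rigid systems

A *system* consists of tables and links. The *labels* of a table are the strings over $\mathbb F_Q$ of a given length. A *link* from table $V$ to table $W$ is a partial map from the labels of $V$ to those of $W$. It is given by a circuit whose gates are partial functions $\mathbb F_Q^2\to\mathbb F_Q$. A partial identity from $V$ to itself serves to forbid labels. The *complexity* of a system is its largest label length or circuit size.

A *signed solution* puts a measure on the labels of each table. For every link, the measure on $V$ must be supported in the domain of the link and push forward to the measure on $W$.

A system is *$K$-rigid* if it has a solution consisting of unit point masses, called the *true solution*, and every signed solution with all sizes at most $K$ is a multiple of it.

**Lemma 6.** *For a suitable absolute constant $C_0$, one can construct in polynomial time a $K_0m^{-o(1)}$-rigid system of complexity at most $N$, with $m^{O(J)}$ tables and links. Its true solution yields the solution of the constraint problem.*

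*Proof.* We use a standard arithmetization, as in [HS]. Let $H=\{0,\dots,\ell-1\}\subset\mathbb F_Q$ and $d=2\lceil\log m/\log\ell\rceil$. Index the variables of the problem by $H^{d/2}$, padding with variables forced to be zero.

Put $\Psi_t=\prod_{s=0}^7(A_t-s)$ for $t=1,2$. Let $\Psi_3(Y,A_1,A_2)$ be the polynomial over $\mathbb F_Q$ that interpolates, on $H^d\times\{0,\dots,7\}^2$, the indicator of $(A_1,A_2)\notin\Pi_{ij}$ at $Y=(i,j)$. Put $q(X)=\prod_{s\in H}(X-s)$.

Consider tuples $(A_1,A_2,(U_{t,i})_{t\le3,\,i\le d})$ of polynomials in $T$ and $Y$ satisfying these conditions:

1. $A_1$ involves only the first half of the $Y_i$, and $A_2$ only the second half. Both have degree less than $\ell$ in each $Y_i$.
2. $U_{t,i}$ has degree less than $\ell$ in each of $Y_1,\dots,Y_{i-1}$.
3. $\Psi_t=\sum_i q(Y_i)U_{t,i}$ for $t=1,2,3$.

Exactly one tuple qualifies. Evaluating condition 3 on $H^d$ shows that $A_1$ and $A_2$ both interpolate the unique solution, and condition 1 then determines them. Successive division by $q(Y_1),q(Y_2),\dots$ gives existence and uniqueness of the $U_{t,i}$. This tuple has weighted degree at most $8\ell dr<\ell^4$.

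Make a table for each face of dimension at most $3$. Its labels are the tuples of weighted degree less than $\ell^4$ in $T$ and the free variables. The links are restrictions. On lines, forbid violations of conditions 1 and 2. At points, forbid violations of condition 3.

The complexity is bounded by an absolute power of $\ell$, since at each point $\Psi_3$ has only $64$ coefficients in $\mathbb F_Q[T]$, which we precompute. This fixes $C_0$. The number of tables and links is $Q^dm^{o(1)}=m^{O(J)}$.

By Lemma 5, a signed solution with sizes at most $K_0/7^d=K_0m^{-o(1)}$ comes from one measure on forms. A violation of any of the three conditions is the nonvanishing of a polynomial of degree $O(N)$ in each variable. It therefore survives restriction at all but $O(N)$ nodes. For a degree condition in $Y_i$, we restrict only the other variables. By (B), a violating atom would produce a forbidden atom on a line or at a point. So the only possible atom is the qualifying tuple.

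The solution of the constraint problem is recovered by interpolating $A_1$ from the true labels at points. ∎

**Lemma 7 (shortening labels).** *Consider a $K$-rigid system of complexity $S\le N$, where $K\le K_0/2$. Put $B=\lceil S/\sqrt\ell\rceil$. One can construct in polynomial time a $Km^{-o(1)}$-rigid system with*

- *at most $m^{o(1)}$ times as many tables and links;*
- *labels of length at most $r+4B$;*
- *complexity at most $(r+B)(\log\ell)^{O(1)}$.*

*The old true solution can be read from the new one.*

*Proof.* Cut the label positions of each table, and the gates of each link, into blocks of at most $B$ symbols. Regard the content of block $j$ as a polynomial $v_j(T)$ of degree less than $B$, and give the block a variable $Y_j$.

The *cluster* of a table is its set of blocks. The cluster of a link $L:V\to W$ consists of the blocks of $V$, of $W$ and of its gates. Each cluster has at most $d=3\lceil\sqrt\ell\rceil$ blocks. The link has one *test* for each gate and one for each output symbol, checking that the value is correct. Each test involves at most three blocks.

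For each cluster, make a new table for every face of dimension at most $3$ in its variables. If $I$ is the set of free variables, the labels are the forms
$$u+\sum_{j\in I}v_jY_j,\qquad u\in\mathbb F_Q[T],\quad\deg u<r+B,$$
where $v_j$ has the length of block $j$. Link these tables by restriction, and add three requirements.

1. In the cluster of a link, forbid labels that fail a test involving only blocks in $I$.
2. Take any point of the cluster of $L:V\to W$ at which all variables outside $V$ equal $\alpha_0=0$. Link it by the identity to the corresponding point of the cluster of $V$. Do the same for $W$.
3. At the origin of the cluster of each table, allow only the label $0$.

The new true solution consists of the restrictions of $\sum_jv_jY_j$, with the true block contents.

The number of tables and links grows by a factor $Q^{O(d)}=m^{o(1)}$. Each table has at most $3B$ tests. Each restriction costs one polynomial multiplication and one addition. Fast multiplication, which takes $O(k\log k\log\log k)$ field operations in degree $k$ [CK], gives the stated complexity.

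Now take a signed solution with sizes at most $K/7^d=Km^{-o(1)}$. Lemma 5 gives measures $\nu_V$ and $\nu_L$ of size at most $K$ on the clusters.

All their atoms are affine in $Y$. Otherwise some atom has a monomial divisible by $Y_iY_j$, possibly with $i=j$. By (B), some such atom survives restriction of all the other variables, and it is not a label. Restricting an affine form does not change its remaining coefficients $v_j$. So, by (B) again, every atom has blocks of the right lengths, and every atom of $\nu_L$ passes all tests of $L$.

By requirement 2 and (C), setting the other variables to zero carries $\nu_L$ to $\nu_V$, and likewise to $\nu_W$. This operation preserves the constant term $u$. An atom of $\nu_L$ is determined by $u$ and its $V$-label, and its $W$-label is the image of that label under $L$.

Hence, for each fixed $u$, the parts of the $\nu_V$ with constant term $u$ form a signed solution of the old system. By rigidity, it is $c_u$ times the true solution. Requirement 3 gives $c_u=0$ for $u\ne0$. So the given signed solution is $c_0$ times the new true solution. ∎

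### 2.4 End of the proof

Start with the system of Lemma 6. For large $m$, Lemma 7 reduces the complexity from $S$ to at most $\max(S\ell^{-1/3},\ell^{1.1})$. After at most $3C_0$ applications, $S\le\ell^{1.1}$. One more application has $B\le\lceil\ell^{0.6}\rceil=o(r)$.

The final system is $m^{J^2-2}$-rigid and has $\tau=m^{O(J)}$ tables. By (1), each table has at most $m^{J^2+5J+o(1)}$ labels, so all labels and links can be listed in polynomial time.

Let $\mathcal V$ be the space of signed solutions, with one coordinate per label. Pad with zero coordinates so that $M=m^{J^2+C_1J}$, where $C_1$ is an absolute constant. Let $v^*$ be the true solution. For $J$ large enough, $\tau\le M^\zeta$ and $m^{J^2-2}\ge M^{1-\zeta}$. ∎

## 3. Exact fit is hard in general position

An instance of *exact fit* consists of rational pairs $(x_i,y_i)$, $i\le n$. Each $x_i\in\mathbb Q^p$ has last coordinate $1$, and any $p$ of the $x_i$ are linearly independent. It is promised that $y=X\beta+e$, where $e$ has at most $\varepsilon n$ nonzero entries. The task is to find $\beta$, which is unique when $n\ge3p$ and $\varepsilon\le1/4$.

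**Proposition 8.** *Let $0<\eta<1$ and let $n(p)\ge3p$ be an integer polynomial. If a randomized polynomial-time algorithm solves exact fit with $n=n(p)$ and $\varepsilon=p^{\eta-1}$ for all large $p$, then NP = RP.*

*Proof.* By Valiant and Vazirani [VV], it suffices to find the satisfying assignment of a circuit that has exactly one. Apply Theorem 3 with $\zeta=\eta/4$, and put $p=2M$.

Compute a basis $b_1,\dots,b_k$ of the vectors in $\mathcal V$ with coordinate sum zero, and a vector $b_0\in\mathcal V$ with coordinate sum $\tau$. Then $v^*=b_0-\sum_j\beta_jb_j$ for a unique $\beta$.

Draw $n$ independent linear functionals of the form $\varphi(v)=\sum_{t\le s}c_tv_{i_t}$. Here $s=\lceil M^{2\zeta}\rceil$, the $i_t$ are uniform coordinates, and the $c_t$ are uniform in $\{1,\dots,2^M\}$. Set
$$x_i=(\varphi_i(b_1),\dots,\varphi_i(b_k)),\qquad y_i=\varphi_i(b_0).$$

*There are few outliers.* The residual $y_i-x_i\cdot\beta=\varphi_i(v^*)$ is nonzero with probability at most $s\tau/M=o(p^{\eta-1})$. By Markov's inequality, with probability $1-o(1)$ at most $\varepsilon n$ residuals are nonzero.

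*Any $p$ rows have rank $k$.* For $a\ne0$, the vector $\sum_j a_jb_j$ is not a multiple of $v^*$. Therefore
$$\Pr(x_i\cdot a=0)\le(1-M^{-\zeta})^s+2^{-M}\le\delta:=2e^{-M^\zeta}.$$
Reveal $p$ given rows in order. While their span is proper, the next row falls in it with probability at most $\delta$. For the final rank to be less than $k$, this must happen at least $p/2$ times. So the probability that some $p$ rows have rank less than $k$ is at most $n^p2^p\delta^{p/2}=o(1)$.

*General position.* Append $p-k$ columns with independent entries uniform in $\{1,\dots,4^n\}$, and append zeros to $\beta$. Each $p\times p$ minor is a nonzero polynomial of degree at most $p$ in the new entries. By the Schwartz–Zippel lemma, all the minors are nonzero with probability at least $1-p2^{-n}$. Finally, divide each pair $(x_i,y_i)$ by the last coordinate of $x_i$.

With probability $1-o(1)$ we have an instance of exact fit. Its solution gives $v^*$, and hence the assignment. ∎

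## 4. Proof of Theorem 1

For (a), we use the estimator $T$ to solve exact fit. Repetition and coordinatewise medians make the failure probability of its algorithm exponentially small.

The vector $\beta$ solves $p$ of the equations, so it has polynomial bit length. Continued fractions recover it from an approximation within $2^{-\mathrm{poly}}$, where "poly" denotes a known polynomial in the input length. Random integers below are uniform in $\{1,\dots,2^{\mathrm{poly}}\}$. By Schwartz–Zippel, the assertions of general position fail with exponentially small probability.

**Regression.** For every $c>0$, the sample $(X,ce)$ is an $\varepsilon$-corruption of $(X,0)$. So $T(X,ce)=cT(X,e)$ is bounded in $c$, which forces $T(X,e)=0$. Hence $T(X,y)=\beta$. This is the classical exact fit property [RL].

**Scatter.** Write $x_i=(w_i,1)$ and $\beta=(b,b_0)$. Any $p$ of the $w_i\in\mathbb Q^{p-1}$ are affinely independent. So for random integers $\xi_i$, the sample $Z=(w_i,\xi_i)_{i\le n}$ is in general position.

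Apply $T$ to the points $(w_i,\lambda y_i+\xi_i)$, obtaining $\Sigma$. These points are the image of the corruption $Z'=(w_i,\lambda e_i+\xi_i)_{i\le n}$ under the shear
$$(w,v)\mapsto(w,\;v+\lambda b\cdot w+\lambda b_0).$$
With $\Sigma'=T(Z')$, equivariance gives
$$\lambda^{-1}\Sigma_{ww}^{-1}\Sigma_{wv}=b+\lambda^{-1}(\Sigma'_{ww})^{-1}\Sigma'_{wv}.$$
The last term has norm at most $\lambda^{-1}2^{2|Z|^C}$, and $Z$ does not depend on $\lambda$. Also $\Sigma_{ww}=\Sigma'_{ww}$ has inverse of norm at most $2^{|Z|^C}$, so polynomial precision suffices.

Taking $\lambda=2^{\mathrm{poly}}$ recovers $b$. Then $b_0$ is the majority value of $y_i-b\cdot w_i$.

**Location.** Let $\varepsilon=p^{\eta-1}$. We solve exact fit with at most $\varepsilon n/2$ outliers, which suffices by Proposition 8 with $\eta/2$. Since $n\ge p^2$, we have $p\le\varepsilon n/2$ for large $p$.

The ellipsoid method finds a point of a nonempty rational polyhedron in polynomial time, given a bound on the bit length of its defining inequalities and a separation oracle [GLS, Theorem 6.4.1]. We apply it to $\{\beta\}$. Thus, given a rational $\theta$, we must either recognize that $\theta=\beta$ or find $g$ with $g\cdot(\beta-\theta)>0$.

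Put $r_i=y_i-x_i\cdot\theta$. More than half the $r_i$ vanish exactly when $\theta=\beta$. Otherwise let $a=\beta-\theta$. Put $w_i=x_i/r_i$, with $w_i=0$ if $r_i=0$.

Call $i$ *good* if $e_i=0$ and $r_i\ne0$. At most $\varepsilon n/2+p\le\varepsilon n$ indices are not good. The good points lie on the hyperplane $a\cdot w=1$, and any $p$ of them are linearly independent.

Choose a random integer vector $u$ and random integers $\xi_i$. Then $a\cdot u\ne0$, and the points $w_i+\xi_iu$ with $i$ good are in general position. For the analysis, complete them with random integer points to a sample $Z$ of size $n$ in general position. Its bit length is polynomial in that of the input and $\theta$.

Apply $T$ to $Z_t=(w_i+t\xi_iu)_{i\le n}$, where $t>0$. The invertible affine map
$$A_t(w)=w+(t-1)\frac{a\cdot w-1}{a\cdot u}\,u$$
sends $w_i+\xi_iu$ to $w_i+t\xi_iu$ for good $i$. So $A_t^{-1}Z_t$ is an $\varepsilon$-corruption of $Z$. By equivariance,
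$$|a\cdot T(Z_t)-1|=t\,|a\cdot T(A_t^{-1}Z_t)-1|\le t\,(\|a\|2^{|Z|^C}+1).$$
For $t=2^{-\mathrm{poly}}$, an approximation $g$ of $T(Z_t)$ to polynomially many bits satisfies $a\cdot g>0$. This is the required oracle, and (a) is proved.

**Part (b).** Form $\lfloor n/(p+1)\rfloor$ disjoint groups of $p+1$ consecutive points. There are more than $n/(4p)$ groups, so one is clean.

For each nondegenerate group, compute its least squares fit, or the ellipsoid given by its mean and covariance. In regression, choose the fit whose $\lceil3n/4\rceil$-th smallest absolute residual is least. Otherwise, rescale each ellipsoid to just cover $\lceil3n/4\rceil$ points, choose the one of least volume, and return its centre and matrix. Break ties by group index. This procedure is equivariant and polynomial-time.

The clean group bounds the winning criterion by $2^{\mathrm{poly}(|Z|)}$. The winner covers at least $n/2>p$ clean points. In regression, general position then bounds the coefficients. Otherwise the ellipsoid contains a clean simplex, and hence a ball of radius $2^{-\mathrm{poly}(|Z|)}$. Together with the volume bound, this bounds its centre, its axes and their reciprocals by $2^{\mathrm{poly}(|Z|)}$. ∎

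## 5. Proof of Theorem 2

**Equivariance and bounds.** Under $z\mapsto Az$, a change of variables sends $\Omega$ to $A^{-\top}\Omega A^{-1}$ and $W$ to $AWA^\top$. So $\theta$ is equivariant. The reflection $y\mapsto2x\cdot\beta-y$, or $w\mapsto2\mu-w$, preserves $P_0$. This identifies $\beta$ or $\mu$ as the value at $P_0$.

For $0<s\le1/2$, let $\mathcal D_s$ be the set of laws such that
$$P(\|z\|\le1/s)\ge\tfrac12+s,\qquad P(|a\cdot z|\ge s)\ge\tfrac12+s\quad\text{for all unit vectors }a.\tag{4}$$
Since $P_0$ gives no mass to linear hyperplanes, compactness of the sphere gives $\sup_aP_0(|a\cdot z|<s)\to0$ as $s\to0$. Hence $\mathcal N_\varepsilon\subset\mathcal D_{2s}$ for some $s>0$. Constants in the bounds and expansions below are uniform over $\mathcal D_s$.

By (4), $g_P(a)\ge(\frac12+s)\rho(1/s)\ge\frac12$ outside the ball $B=\{\|a\|\le s^{-2}\}$. Also $g_P(a)\le\frac12-s+s^2$ when $\|a\|\le s^2$. So $\chi(g_P)$ vanishes outside $B$ and is bounded below near the origin. Thus $\Omega(P)$ stays in a compact convex set of positive definite matrices.

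On that set, $F(z,\Omega)=zz^\top(1+z^\top\Omega z/\kappa)^{-2}$ and its first two derivatives in $\Omega$ are bounded uniformly in $z$. In particular $W(P)$ is bounded. The two events in (4) intersect with probability at least $2s$, so $a^\top W(P)a$ is bounded below for unit $a$. This proves (a).

**A uniform expansion.** Following [DSW], let
$$\delta(P,P')=\sup_q|P(q>0)-P'(q>0)|,$$
where $q$ ranges over polynomials of degree at most $6$. Let $f$ be $\rho(a\cdot z)$, or an entry of $F$ or of its derivative $\partial F$ in $\Omega$. Integrating over the level sets of $f$ gives $|(P'-P)f|\le2\|f\|_\infty\delta$.

Since $\chi$ is $C^2$, Taylor's formula gives $\Omega(P')-\Omega(P)=(P'-P)\Gamma_P+O(\delta^2)$, where
$$\Gamma_P(z)=\frac{\int_B(aa^\top-\Omega(P))\,\chi'(g_P(a))\,\rho(a\cdot z)\,da}{\int_B\chi(g_P(a))\,da}.$$
Expanding $F$, and using $(P'-P)\partial F=O(\delta)$, gives $W(P')-W(P)=(P'-P)J_P+O(\delta^2)$, where
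$$J_P(z)=F(z,\Omega(P))+\big(P\,\partial F(\cdot,\Omega(P))\big)[\Gamma_P(z)].$$
Since $\Phi$ is smooth,
$$\theta(P')-\theta(P)=P'\psi_P+O(\delta^2),\qquad\psi_P=D\Phi(W(P))[J_P-PJ_P].\tag{5}$$
The same formulas show that $\psi_P$ is uniformly bounded and that $\|\psi_{P'}-\psi_P\|_\infty=O(\delta)$. By definition, $V(P)=P\psi_P\psi_P^\top$.

**The variance does not degenerate.** Suppose that $P^{(j)}\in\mathcal N_\varepsilon$ and unit vectors $u_j$ satisfy $u_j^\top V(P^{(j)})u_j\to0$. Use compactness for the finite-dimensional parameters, and weak compactness in $L^2(B)$ for the integrands. Along a subsequence, $u_j\cdot\psi_{P^{(j)}}$ then converges pointwise to a function
$$f(z)=\frac{q(z)}{(1+z^\top\Omega z/\kappa)^2}+\int_Bk(a)\rho(a\cdot z)\,da+c.$$
Here $q(z)=u\cdot D\Phi(W)[zz^\top]$, with $u$ a unit vector and $\Omega,W$ positive definite. Chebyshev's inequality and the definition of $\mathcal N_\varepsilon$ give $P_0(f=0)\ge1-\varepsilon$.

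The last coordinate of $z$ has a conditional density under $P_0$. So for almost every $z$ with $f(z)=0$, the function $f$ vanishes on a set of positive length on the line through $z$ in that coordinate. By analyticity it vanishes on the whole line.

On this line, the first term of $f$ is a rational function tending to zero at infinity, and the other terms are entire. The rational function therefore has no complex poles, so it is zero. Thus $P_0(q=0)>0$.

This is impossible. In regression, $q$ is a product of two nonzero linear forms. For location and scatter, $q$ is a nonzero polynomial in $w$, because $D\Phi$ is surjective. So the eigenvalues of $V(P)$ are bounded away from zero on $\mathcal N_\varepsilon$.

**Normal approximation.** Put $t_n=\sqrt{\log n/n}$. The sets $\{q>0\}$ form a Vapnik–Chervonenkis class. By the VC and Hoeffding inequalities, with probability $1-O(1/n)$ uniformly in $P\in\mathcal N_\varepsilon$, the quantities
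$$\delta(P,P_n),\qquad P_n\psi_P,\qquad(P_n-P)\psi_P\psi_P^\top$$
are all $O(t_n)$. For large $n$, on this event $P_n\in\mathcal D_s$ and $V(P_n)-V(P)=O(t_n)$. In particular the studentized statistic is defined there, and (5) gives
$$\sqrt n\,V(P_n)^{-1/2}(\theta(P_n)-\theta(P))=\sqrt n\,V(P)^{-1/2}P_n\psi_P+O(\log n/\sqrt n).$$

The leading term is a standardized sum of uniformly bounded independent vectors. Its law is within $O(n^{-1/2})$ of the standard normal law on all convex sets [Bn]. The $t$-neighbourhood of the boundary of a convex set has Gaussian measure $O(t)$. This proves (b).

**Efficiency.** Neither $\Omega(P_0)$ nor $\Gamma_{P_0}$ depends on $\kappa$. With finite fourth moments, $F\to zz^\top$ in $L^2(P_0)$ and $P_0\partial F=O(1/\kappa)$ as $\kappa\to\infty$. Hence $\psi_{P_0}$ converges in $L^2(P_0)$ to the influence function of $P\mapsto\Phi(Pzz^\top)$. This proves (c). ∎
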